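\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumitem,tikz-cd,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{setup}[equation]{Setup}
\newtheorem{notation}[equation]{Notation}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mx}{\mathfrak m}
\newcommand{\nx}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}
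\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\add}{\mathsf{add}}

\title[Derived equivalences in positive characteristic]{Derived equivalences which exist only in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth and proper $\Z$-algebras $\Lambda$ and $\Lambda'$ such that, for a non-zero commutative ring $S$, the $S$-algebras $\Lambda\otimes S$ and $\Lambda'\otimes S$ are derived equivalent if and only if $S$ has positive characteristic.

The same construction shows that a $\Z_p$-algebra is not determined up to derived equivalence by the derived equivalence classes of its finite quotients. It also shows that derived equivalence over $\overline{\F}_p$ may depend on the residue of $p$ modulo $4$. Finally, we give a $\Z$-algebra whose two-term silting complexes over a field determine the characteristic of that field.
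\end{abstract}

\maketitle

A common strategy to prove that two algebras are derived equivalent is to find an equivalence modulo a prime and to lift it. This paper deals with the question behind this strategy.
\begin{quote}
\emph{Is the derived equivalence class of an algebra determined by the derived equivalence classes of its reductions?}
\end{quote}

There is good evidence for a positive answer. Let $\Lambda$ be an algebra which is free of finite rank over a complete local ring $(R,\mx)$. Rickard proved that tilting complexes of $\Lambda/\mx\Lambda$ lift uniquely to $\Lambda$ \cite{Ri2}. Gnedin showed that $\Lambda$ and all quotients $\Lambda/\mx^n\Lambda$ have the same silting poset, and that the silting subcategories of an algebra over any Noetherian ring are determined by their completions \cite{Gn}. A related bijection is due to Eisele \cite{Ei}, and Fushimi has recently extended the silting bijection to derived fibres of dg-algebras \cite{Fu}. Moreover, \emph{isomorphism} of algebras obeys the Lefschetz principle: two $\Z$-algebras of finite rank which are isomorphic over $\overline{\F}_p$ for infinitely many primes $p$ are isomorphic over $\overline{\Q}$.

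Our main result shows that the answer is negative, even if all finite quotients are taken into account and the algebras have finite global dimension. We write $B\sim_S B'$ if two $S$-algebras are $S$-linearly derived equivalent.

\begin{introthm}[Corollary~\ref{cor/main}]\label{thm/A}
For any integer $h\geq2$ there are smooth $\Z$-algebras $\Lambda_1,\dots,\Lambda_h$, each free of rank $63$ over $\Z$, such that for any indices $i\neq j$ and any non-zero commutative ring $S$ it holds that
\[
\Lambda_i\otimes S\ \sim_S\ \Lambda_j\otimes S
\quad\Leftrightarrow\quad
S\text{ has positive characteristic.}
\]
\end{introthm}

So these algebras are derived equivalent over $\Z/n\Z$ for every $n\geq 2$, but over none of the rings $\Z_p$, $\Q$ or $\mathbb C$. They belong to a family $\Lambda_f$ indexed by binary quadratic forms $f$. The theorem reflects the difference between the genus and the class of a form.

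Other choices of forms yield the following results (Corollary~\ref{cor/more}).
\begin{enumerate}
\item There are two $\Z$-algebras which are derived equivalent over $\overline{\F}_p$ if and only if $p\not\equiv3 \pmod 4$. Thus, derived equivalence over algebraically closed fields need not be independent of the characteristic even for large $p$.
\item There are infinitely many $\Z$-algebras which are mutually derived equivalent over every field of positive characteristic and pairwise inequivalent over every field of characteristic zero.
\item There are uncountably many pairwise inequivalent $\Z_p$-algebras, free of finite rank, which are mutually derived equivalent modulo every power of $p$.
\end{enumerate}
The Lefschetz principle fails for silting complexes as well.

\begin{introthm}[Theorem~\ref{thm/silting}]\label{thm/B}
There is a smooth $\Z$-algebra $\Gamma$, free of rank $24$, such that the $g$-vectors of the two-term silting complexes of $\Gamma\otimes k$ determine the characteristic of the field $k$.
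\end{introthm}

These results leave open the instance of the question which motivated Rickard's work, namely whether a derived equivalence between a block with abelian defect group and its Brauer correspondent over the residue field implies one over the valuation ring. Our algebras have non-separable generic fibres, and for a phenomenon like Theorem~\ref{thm/A} this cannot be avoided (Remark~\ref{rmk/separable}).

The proofs use several known ideas. The starting point is Bondal's quiver \cite{Ku}, whose mutations correspond to Dehn twists of a torus with one boundary component in the surface models of \cite{HKK}. Extending derived equivalences to triangular matrix algebras follows the approach of Barot and Lenzing \cite{BL}. The transfer of gradings along derived equivalences is due to Rouquier \cite{Ro} and is closely related to work of Huisgen-Zimmermann and Saor\'in \cite{HS}. The arithmetic in Theorem~\ref{thm/A} is that of homotopy equivalent, non-homeomorphic lens spaces; congruence phenomena of a similar kind occur for torus bundles \cite{Fun}. The algebra in Theorem~\ref{thm/B} comes from a non-commutative ruled surface in the sense of Van den Bergh \cite{VdB}, and its proof rests on the classical computation of the Atiyah class of a line bundle on $\PP^1$.

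The algebras $\Lambda_f$ are defined in Subsection~\ref{subsec/setup}, and the proof of Theorem~\ref{thm/A} is outlined in Subsection~\ref{subsec/outline}. The main results can be found in Sections~\ref{sec/main} and~\ref{sec/silting}.

\subsubsection*{Conventions}
Modules are right modules. Paths are composed from left to right and morphisms from right to left. The letter $S$ denotes a commutative ring, and every $S$-algebra is assumed to be finitely generated and projective as an $S$-module, except for polynomial rings, group algebras and new base rings. The category of perfect complexes of a ring $B$ is denoted by $\per B$.

\section{Main setup and recall of derived equivalences}

\subsection{Main setup}\label{subsec/setup}
Let $L=\Z x\oplus\Z y$. We write the basis of the group algebra $S[L]$ as $(t^l)_{l\in L}$ and denote its augmentation ideal by $\mx$. The rule $t^l-1\mapsto l$ identifies the graded ring $\bigoplus_n\mx^n/\mx^{n+1}$ with $S[x,y]$. The group $\GL(L)=\GL_2(\Z)$ acts on both rings.

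\begin{dfn}\label{dfn/triangular}
Let $B$ be an $L$-graded $S$-algebra and $V$ an $S[L]$-module which is finitely generated and projective over $S$. We view $B\otimes_S V$ as a $B$-bimodule via
\[
b'\,(b\otimes v)\,b''=b'bb''\otimes t^{\deg b''}v
\qquad\text{and set}\qquad
\Lambda(B,V)=\begin{pmatrix}B&B\otimes_S V\\0&B\end{pmatrix}.
\]
This algebra is $L$-graded with $\deg(b\otimes v)=\deg b$. Its two diagonal idempotents are denoted by $\varepsilon_1$ and $\varepsilon_2$.
\end{dfn}

\begin{setup}\label{setup/main}
We fix the following notions.
\begin{itemize}
\item Let $A$ be the $S$-algebra of the quiver with relations
\[
\begin{tikzcd}
1\ar[r,shift left,"a_1"]\ar[r,shift right,"b_1"']&
2\ar[r,shift left,"a_2"]\ar[r,shift right,"b_2"']&3
\end{tikzcd}
\qquad a_1b_2=0=b_1a_2 .
\]
It has the basis $e_1,e_2,e_3,a_1,b_1,a_2,b_2,a_1a_2,b_1b_2$.
\item For $\lambda,\mu\in L$ let $A_{\lambda,\mu}$ be the algebra $A$ with the $L$-grading given by $\deg a_1=\lambda$, $\deg a_2=\mu$ and $\deg b_1=\deg b_2=0$.
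\item Let $f\in S[x,y]$ be a quadratic form which is \emph{primitive}, that is, its coefficients generate the unit ideal. Let $I_f\subseteq\mx^2$ be the preimage of $Sf\subseteq\mx^2/\mx^3$. We set
\[
V_f=S[L]/I_f\qquad\text{and}\qquad\Lambda_f=\Lambda(A_{x,y},V_f).
\]
\end{itemize}
\end{setup}

The $S$-module $V_f$ is projective of rank $1+2+2=5$, so $\Lambda_f$ has rank $63$. The construction commutes with any change of the ring $S$, and $\Lambda_{uf}=\Lambda_f$ for any unit $u$ of $S$.

\begin{notation}\label{not/E}
For an element $p$ of $A$ we denote by $p'$ and $p''$ its copies in $A'=\varepsilon_1\Lambda_f\varepsilon_1$ and $A''=\varepsilon_2\Lambda_f\varepsilon_2$. Let $E$ be the span of the six idempotents $e_i',e_i''$. For any arrow $p\colon i\to j$ and any $v\in V_f$ it holds that
\begin{equation}\label{eq/commute}
(e_i\otimes v)\,p''=p'\,(e_j\otimes t^{\deg p}v).
\end{equation}
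\end{notation}

With respect to the order $e_1',e_2',e_3',e_1'',e_2'',e_3''$, the algebra $\Lambda_f$ is upper triangular with diagonal $E$. Hence its reduced bar resolution relative to $E$ is a finite resolution by finitely generated projective bimodules. In other words, $\Lambda_f$ is \emph{smooth} over $S$.

\subsection{Recall of tilting complexes}
A complex $T\in\per B$ is \emph{presilting} if $\Hom(T,T[i])=0$ for $i>0$. It is \emph{silting} if it also generates $\per B$ as a thick subcategory, and \emph{tilting} if, in addition, $\Hom(T,T[i])=0$ for $i<0$.

For $S$-algebras $B$ and $B'$ the notation $B\sim_S B'$ means that $B'\cong\End(T)$ as $S$-algebras for a tilting complex $T$ of $B$. By results of Rickard \cite{Ri1}, this is an equivalence relation, and
\begin{equation}\label{eq/base-change}
B\sim_S B'\quad\Rightarrow\quad B\otimes_S S'\ \sim_{S'}\ B'\otimes_S S'
\end{equation}
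for any morphism $S\to S'$ of commutative rings.

\subsection{Outline of the proof}\label{subsec/outline}
\begin{enumerate}
\item Mutations of $A$ reproduce $A$ with a different grading. It follows that the derived equivalence class of $\Lambda_f$ depends only on the $\SL_2(\Z)$-orbit of $f$ (Section~\ref{sec/ascent}).
\item Conversely, a derived equivalence between $\Lambda_f$ and $\Lambda_g$ over an algebraically closed field induces an automorphism of the \emph{lattice} $L$ (Section~\ref{sec/gradings}).
\item The position of the zeros of $f$ relative to this lattice can be read off from the cup product in Hochschild cohomology (Section~\ref{sec/cup}).
\item It remains to choose integral forms which are equivalent modulo every integer but not over $\Z$ (Section~\ref{sec/main}).
\end{enumerate}

\section{Ascent of graded tilting complexes}\label{sec/ascent}

A \emph{graded tilting complex} of an $L$-graded algebra $B$ is a bounded complex $T$ of finitely generated graded projective modules, with differentials of degree zero, which is tilting when the grading is forgotten. The algebra $\End(T)$ is then $L$-graded.

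\begin{prp}\label{prp/ascent}
Let $B$ and $V$ be as in Definition~\ref{dfn/triangular}, and let $T$ be a graded tilting complex of $B$ such that $B'=\End(T)$ is projective over $S$. Then $\Lambda(B,V)\sim_S\Lambda(B',V)$.
\end{prp}

\begin{proof}
Set $\Lambda=\Lambda(B,V)$ and $T_i=T\otimes_B\varepsilon_i\Lambda$ for $i=1,2$. Since $T$ generates $\per B$, the complex $T_1\oplus T_2$ generates $\per\Lambda$. There are isomorphisms
\begin{equation}\label{eq/corners}
\Hom^\bullet_\Lambda(T_j,T_i)\cong\Hom^\bullet_B(T,\,T\otimes_B\varepsilon_i\Lambda\varepsilon_j).
\end{equation}
So $\End^\bullet_\Lambda(T_i)\cong\End_B^\bullet(T)$ and $\Hom^\bullet_\Lambda(T_1,T_2)=0$.

The complex $T\otimes_B\varepsilon_1\Lambda\varepsilon_2$ is $T\otimes_SV$ with the action $(z\otimes v)b=zb\otimes t^{\deg b}v$. We define
\[
\theta\colon\End^\bullet_B(T)\otimes_SV\longrightarrow\Hom^\bullet_\Lambda(T_2,T_1),\qquad
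\theta(\alpha\otimes v)(z)=\alpha(z)\otimes t^{\deg z}v
\]
for homogeneous elements $z$ of $T$. The map $\theta$ commutes with differentials because those of $T$ have degree zero. To see that it is bijective, it suffices to consider maps from a free module on one generator of degree $l$ to a graded projective module $Q$. In this case $\theta$ is the automorphism $1\otimes t^l$ of $Q\otimes_SV$.

Since $V$ is flat over $S$, it follows that $T_1\oplus T_2$ is tilting and $\Hom(T_2,T_1)\cong B'\otimes_SV$. For a homogeneous endomorphism $\beta$ of $T$ it holds that
\[
\beta\circ\theta(\alpha\otimes v)=\theta(\beta\alpha\otimes v)
\quad\text{and}\quad
\theta(\alpha\otimes v)\circ\beta=\theta(\alpha\beta\otimes t^{\deg\beta}v).
\]
Thus $\End(T_1\oplus T_2)\cong\Lambda(B',V)$.
\end{proof}

\begin{lem}\label{lem/mutation}
For any $\lambda,\mu\in L$ the graded algebras $A_{\lambda-\mu,\mu}$ and $A_{\lambda,\mu-\lambda}$ are endomorphism algebras of graded tilting complexes of $A_{\lambda,\mu}$.
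\end{lem}

\begin{proof}
Set $P_i=e_iA$, so that $\Hom(P_j,P_i)=e_iAe_j$. Let $\iota_1,\iota_2\colon P_2\to P_2\oplus P_2$ be the inclusions. We consider
\[
X=\big(P_3\xrightarrow{\ \iota_1a_2-\iota_2b_2\ }P_2\oplus P_2\big)
\qquad\text{and}\qquad T=P_1\oplus X\oplus P_2,
\]
where $X$ lies in cohomological degrees $-1$ and $0$. We shift the gradings of its terms so that the differential has degree zero. The complex $T$ generates $\per A$, and its morphisms are given as follows.
\begin{itemize}
\item The complexes $\Hom^\bullet(P_1,X)$ and $\Hom^\bullet(P_1,P_2)$ are zero. The complex $\Hom^\bullet(P_2,X)$ lies in degree zero and has the basis $\iota_1,\iota_2$.
\item The complex $\Hom^\bullet(X,P_2)$ is acyclic, because $a_2,b_2$ is a basis of $e_2Ae_3$. Hence $\End^\bullet(X)$ is quasi-isomorphic to $\Hom^\bullet(X,P_3[1])=S$.
\item The complex $\Hom^\bullet(X,P_1)$ is given by the map $(e_1Ae_2)^2\to e_1Ae_3$ sending $(p,q)$ to $pa_2-qb_2$. This map is surjective, and its kernel has the basis $(0,a_1),(b_1,0)$.
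\end{itemize}
So $T$ is tilting. Set $\tilde a_1=(0,a_1)$, $\tilde b_1=(b_1,0)$, $\tilde a_2=\iota_2$ and $\tilde b_2=\iota_1$. Then
\[
\tilde a_1\tilde a_2=a_1,\qquad \tilde b_1\tilde b_2=b_1,\qquad \tilde a_1\tilde b_2=0=\tilde b_1\tilde a_2,
\]
which shows that $\End(T)\cong A$.

Homogeneity of the differential of $X$ yields $\deg\tilde a_2-\deg\tilde b_2=\mu$. The first two equations then imply $\deg\tilde a_1-\deg\tilde b_1=\lambda-\mu$. Shifting the gradings of the three summands of $T$, we may assume that $\tilde b_1$ and $\tilde b_2$ have degree zero. So $\End(T)\cong A_{\lambda-\mu,\mu}$.

Exchanging $a_1$ with $a_2$ and $b_1$ with $b_2$ defines an isomorphism $A_{\lambda,\mu}^{\mathrm{op}}\cong A_{\mu,\lambda}$. We apply the first part to $A_{\mu,\lambda}$ and dualize the resulting complex of projectives. This yields a graded tilting complex of $A_{\lambda,\mu}$ with endomorphism algebra $A_{\mu-\lambda,\lambda}^{\mathrm{op}}\cong A_{\lambda,\mu-\lambda}$.
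\end{proof}

\begin{cor}\label{cor/orbit}
For any primitive quadratic form $f$ over $S$ and any $\phi\in\SL(L)$ it holds that $\Lambda_f\sim_S\Lambda_{\phi(f)}$.
\end{cor}

\begin{proof}
The two operations in Lemma~\ref{lem/mutation} and their inverses connect the basis $(x,y)$ to the basis $(\phi x,\phi y)$. Proposition~\ref{prp/ascent} yields
\[
\Lambda_{\phi(f)}=\Lambda(A_{x,y},V_{\phi(f)})\ \sim_S\ \Lambda(A_{\phi x,\phi y},V_{\phi(f)}).
\]
The automorphism $t^l\mapsto t^{\phi l}$ of $S[L]$ maps $I_f$ onto $I_{\phi(f)}$. So it identifies $\Lambda_f$ with the algebra on the right.
\end{proof}

\section{Gradings under derived equivalences}\label{sec/gradings}

In this section and the next, $S=k$ is an algebraically closed field. An $L$-grading of a $k$-algebra $B$ is the same as an algebraic action of the torus $\TT=\Hom(L,k^\times)$ by algebra automorphisms.

\begin{notation}
Let $B$ be an $L$-graded $k$-algebra.
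\begin{itemize}
\item For $\chi\in L^*_k=\Hom(L,k)$ the \emph{Euler derivation} $\partial_\chi$ of $B$ is given by $\partial_\chi(b)=\chi(\deg b)\,b$. We use the same symbol for its class in $\HH^1(B)$.
\item Let $\mathcal K(B)$ be the bounded homotopy category of finitely generated graded projective $B$-modules, and let $\langle l\rangle$ denote the shift of grading by $l\in L$. We call the grading \emph{connected} if $\mathcal K(B)$ is not a direct sum of two non-zero, mutually orthogonal triangulated subcategories.
\end{itemize}
\end{notation}

\subsection{Transfer of gradings}
The next statement is a variant of results by Rouquier \cite{Ro}. We give a proof because we need to keep track of Euler derivations.

\begin{prp}\label{prp/transfer}
Let $B$ be an $L$-graded $k$-algebra with a complete set of primitive orthogonal idempotents of degree zero, and assume that $B\sim_kB'$. Then there is an $L$-grading of $B'$ with the following properties.
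\begin{enumerate}
\item The triangulated categories $\mathcal K(B)$ and $\mathcal K(B')$ are equivalent.
\item There is an isomorphism $\HH^*(B)\cong\HH^*(B')$ of graded $k$-algebras which maps $\partial_\chi$ to $\partial_\chi$ for any $\chi\in L^*_k$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $(T,d)$ be a bounded complex of finitely generated projective $B$-modules which is tilting with $\End(T)\cong B'$. First, we show that $T$ admits a grading.

Choose a grading of each term $T^i$. The torus $\TT$ acts on the terms and normalizes $G=\prod_i\Aut_B(T^i)$. So the connected group $\tilde G=G\rtimes\TT$ acts on the scheme of all $B$-linear differentials on these terms. The tangent space of this scheme at $d$ consists of the chain maps $T\to T[1]$. The null-homotopic ones are tangent to the orbit $Gd$. Since $\Hom(T,T[1])=0$, the orbit $Gd$ is open. The irreducible set $\tilde Gd$ is a union of open $G$-orbits, and thus $\tilde Gd=Gd$.

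Hence the reduced stabilizer of $d$ in $\tilde G$ maps onto $\TT$, and so does any of its maximal tori $\TT'$. The character lattice $L'$ of $\TT'$ contains $L$. The weight spaces of $\TT'$ turn $T$ into a complex of $L'$-graded $B$-modules. This complex is a direct sum of complexes each of which is supported in one coset of $L$. Shifting these summands, we obtain an $L$-grading of $T$, and hence one of $B'$.
\begin{enumerate}
\item For any complex $Y$ of graded $B$-modules, the space of ungraded morphisms $T\to Y$ in the derived category is the direct sum of the spaces of graded morphisms $T\langle l\rangle\to Y$. So the objects $(T\langle l\rangle)_{l\in L}$ are compact generators of the graded derived category of $B$, without morphisms to each other's non-zero suspensions. By \cite[Section~9]{Ke1} they induce an equivalence $\mathcal K(B')\simeq\mathcal K(B)$.
\item Let $\mathcal C$ be the full dg-subcategory of complexes of $B$-modules with the objects $B$ and $T$, and set $\mathcal B=\End^\bullet_B(T)$. Both objects generate $\per B$. By Morita invariance of Hochschild cohomology \cite[Section~5.4]{Ke2}, restriction of cochains yields isomorphisms of algebras
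\[
\HH^*(B)\xleftarrow{\ \sim\ }\HH^*(\mathcal C)\xrightarrow{\ \sim\ }\HH^*(\mathcal B).
\]
The morphism complexes of $\mathcal C$ are $L$-graded, and the Euler derivation of $\mathcal C$ restricts to those of $B$ and $\mathcal B$.

Finally, there are homogeneous quasi-isomorphisms $\mathcal B\leftarrow\tau^{\leq0}\mathcal B\to B'$ of dg-algebras. Any such quasi-isomorphism $\mathcal B_1\to\mathcal B_2$ induces isomorphisms of algebras $\HH^*(\mathcal B_1)\to\HH^*(\mathcal B_1,\mathcal B_2)\leftarrow\HH^*(\mathcal B_2)$, under which the two Euler derivations have the same image.\qedhere
\end{enumerate}
\end{proof}

\subsection{The gradings of the algebras $\Lambda_f$}
A grading of $\Lambda_f$ can be transported along an inner automorphism. If $E$ lies in degree zero, we may also \emph{shift} it. This means that we choose an element $s(e)\in L$ for each of the six idempotents $e$ and add $s(e)-s(\tilde e)$ to all degrees in $e\Lambda_f\tilde e$.

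Gradings related by these two operations will be called \emph{equivalent}. They have equivalent categories $\mathcal K(\Lambda_f)$. They also have the same classes $\partial_\chi\in\HH^1(\Lambda_f)$, since both operations change $\partial_\chi$ by an inner derivation. Below, $\deg$ denotes the grading from Definition~\ref{dfn/triangular}.

\begin{lem}\label{lem/gradings}
Let $f$ be a non-zero quadratic form over $k$.
\begin{enumerate}
\item Any $L$-grading of $\Lambda_f$ is equivalent to $\phi\circ\deg$ for some $\phi\in\End_\Z(L)$.
\item The grading $\phi\circ\deg$ is connected if and only if $\phi\in\GL(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}
\item Consider the action of $\TT$ defined by a given grading. As $\TT$ is connected, it acts trivially on the semisimple quotient $k^6$ of $\Lambda_f$. The primitive idempotents of this quotient lift to orthogonal idempotents of degree zero. After conjugation, we may assume that $E$ lies in degree zero.

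The elements of $e_1Ae_2$ which annihilate a non-zero element of $e_2Ae_3$ form the two lines $ka_1$ and $kb_1$. The lines $ka_2$ and $kb_2$ are characterized dually. The connected group $\TT$ fixes each of these lines in $A'$ and in $A''$. So all eight arrows are homogeneous. After a shift, the four arrows $b_i',b_i''$ have degree zero.

Let $\tau\in\TT$ act on $e_i'\Lambda_fe_i''=e_i\otimes V_f$ by the operator $X_i$. Equation~\eqref{eq/commute} for $b_1$ and $b_2$ shows that $X_1=X_2=X_3$. We denote this operator by $X$. If $\tau$ multiplies $a_1'$ by $\alpha'$ and $a_1''$ by $\alpha''$, the same equation for $a_1$ gives
\[
\alpha''\,t^xX=\alpha'\,X\,t^x .
\]
Since $t^x$ is unipotent on $V_f$, it follows that $\alpha'=\alpha''$ and that $X$ commutes with $t^x$. The same argument applies to $a_2$ and $t^y$.

So $X$ is multiplication by an element of the local algebra $V_f$. Being diagonalizable, it is a scalar. Thus $a_i'$ and $a_i''$ have equal degrees, and the three spaces $e_i\otimes V_f$ are concentrated in one common degree. A further shift makes this degree zero. The grading is now $\phi\circ\deg$, where $\phi(x)$ and $\phi(y)$ are the degrees of $a_1'$ and $a_2'$.
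\item If $\phi$ is not surjective, graded modules decompose according to the cosets of $\phi(L)$, and the grading is not connected.

Assume that $\phi$ is surjective. In an orthogonal decomposition of $\mathcal K(\Lambda_f)$, each indecomposable graded projective module lies in one of the summands. Modules linked by a non-zero morphism lie in the same one. The quiver of $\Lambda_f$ is connected, and it has parallel arrows whose degrees differ by $\phi(x)$ and by $\phi(y)$. So all these modules lie in the same summand, and the other summand is zero.\qedhere
\end{enumerate}
\end{proof}

\section{Vanishing of cup products}\label{sec/cup}

\begin{setup}\label{setup/separable}
In this section $f=l_1l_2$ for linearly independent linear forms $l_1,l_2\in k[x,y]$. We call such a form \emph{separable} and abbreviate $\Lambda=\Lambda_f$, $V=V_f$ and $I=I_f$. Let $\nx$ be the radical of $V$, and let $\chi\in L^*_k$.
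\begin{itemize}
\item We extend $\chi$ to linear forms over $k$ and set $f(\chi)=\chi(l_1)\chi(l_2)$.
\item Let $\xi_\chi\colon k[L]\to V$ be the derivation given by $t^l\mapsto\chi(l)t^l$.
\item For $w\in V$ let $D_w$ be the derivation of $\Lambda$ which is zero on $A'$ and $A''$ and maps $p\otimes v$ to $p\otimes wv$.
\end{itemize}
\end{setup}

The derivation $D_1=\ad(\varepsilon_1)$ is inner. If $\tilde f\in I$ is a lift of $f$, then $I=k\tilde f+\mx^3$ and
\begin{equation}\label{eq/polar}
\xi_\chi(\mx^3)\subseteq\nx^2,\qquad
\xi_\chi(\tilde f)\equiv f_\chi \pmod{\nx^2},
\quad\text{where } f_\chi=\chi(l_1)\,l_2+\chi(l_2)\,l_1 .
\end{equation}
The linear form $f_\chi$ vanishes only if $\chi=0$.

Since $E$ is separable, $\HH^*(\Lambda)$ and its cup product can be computed with cochains relative to $E$. So $D_w\smile\partial_\chi$ vanishes in $\HH^2(\Lambda)$ if and only if there is an $E$-bimodule map $\eta\colon\Lambda\to\Lambda$ with
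\begin{equation}\label{eq/coboundary}
\eta(zz')-\eta(z)z'-z\,\eta(z')=D_w(z)\,\partial_\chi(z')
\qquad\text{for all }z,z'\in\Lambda .
\end{equation}

\begin{lem}\label{lem/HH}
In Setup~\ref{setup/separable} the following statements hold.
\begin{enumerate}
\item The space $\HH^1(\Lambda)$ is spanned by the classes $\partial_\chi$ with $\chi\in L_k^*$ and $D_w$ with $w\in\nx$.
\item For $w\in\nx$ the class $D_w\smile\partial_\chi$ vanishes if and only if $w\,\xi_\chi(I)=0$.
\item For any $\chi',\chi\in L_k^*$ the class $\partial_{\chi'}\smile\partial_\chi$ vanishes.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a computation needed for the first two claims. Let $w\in\nx$ and let $\eta$ be a solution of~\eqref{eq/coboundary}. It restricts to derivations of $A'$ and $A''$ which vanish on the idempotents.

Let $\delta$ be any derivation of $A$ which vanishes on $e_1,e_2,e_3$. The elements $a_1a_2$ and $b_1b_2$ are linearly independent, so the equations $\delta(a_1b_2)=0=\delta(b_1a_2)$ show that $\delta$ multiplies each arrow by a scalar. Thus $\delta$ is the sum of an Euler derivation and an inner derivation defined by a linear combination of $e_1,e_2,e_3$.

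After subtracting from $\eta$ a derivation $\partial_{\chi_1}+\ad(e)$ of $\Lambda$ with $e\in E$, we may therefore assume that $\eta$ is zero on $A'$ and equals some $\partial_{\chi_0}$ on $A''$. Let $\eta$ act on $e_i\otimes V$ by $X_i$. We apply $\eta$ to~\eqref{eq/commute} for an arrow $p\colon i\to j$ of degree $l$ and obtain
\[
t^l\big(X_i+\chi_0(l)+\chi(l)w\big)=X_j\,t^l .
\]
The arrows $b_1$ and $b_2$ show that $X_1=X_2=X_3$, which we denote by $X$. The arrows $a_1$ and $a_2$ show that
\begin{equation}\label{eq/bracket}
Xh-hX=\xi_{\chi_0}(h)+w\,\xi_\chi(h)\qquad\text{in }\End_k(V)
\end{equation}
for $h=t^x$ and $h=t^y$. Both sides are derivations in $h$, so \eqref{eq/bracket} holds for all $h\in k[L]$.

The left side vanishes for $h\in I$. Taking $h=\tilde f$ and reducing modulo $\nx^2$ gives $f_{\chi_0}=0$ by~\eqref{eq/polar}. Hence $\chi_0=0$ and $w\,\xi_\chi(I)=0$.
\begin{enumerate}
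\item For $w=0$ the solutions of~\eqref{eq/coboundary} are the derivations vanishing on $E$. By~\eqref{eq/bracket}, $X$ is multiplication by an element $w'\in V$. Since $\eta$ is left $A'$-linear, it follows that $\eta=D_{w'}$. As $D_1$ is inner, we may assume that $w'\in\nx$.
\item One implication was shown above. Conversely, if $w\,\xi_\chi(I)=0$, then $w\,\xi_\chi$ induces a derivation $X$ of $V$. The map $\eta$ which is zero on $A'$ and $A''$ and sends $p\otimes v$ to $p\otimes Xv$ solves~\eqref{eq/coboundary}.
\item Set $c(a_1a_2)=\chi'(x)\chi(y)$ and $c(p)=0$ for the other eight basis paths $p$ of $A$. Whenever $pq\neq0$ it holds that
\[
c(pq)-c(p)-c(q)=\chi'(\deg p)\,\chi(\deg q).
\]
So $\partial_{\chi'}\smile\partial_\chi$ is, up to sign, the coboundary of the map which multiplies $p'$, $p''$ and $p\otimes v$ by $c(p)$.\qedhere
\end{enumerate}
\end{proof}

\begin{prp}\label{prp/rank}
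For any non-zero $\chi\in L_k^*$ it holds that
\[
\dim_k\big(\HH^1(\Lambda_f)\smile\partial_\chi\big)=
\begin{cases}1&\text{if }f(\chi)=0,\\2&\text{otherwise.}\end{cases}
\]
\end{prp}

\begin{proof}
By Lemma~\ref{lem/HH} the space in question is isomorphic to $\nx/N$, where $N$ consists of the elements $w\in\nx$ with $w\,\xi_\chi(I)=0$.

We have $\nx^3=0$, and $\nx^2$ is the space of quadratic forms modulo $kf$. By~\eqref{eq/polar}, $N$ contains $\nx^2$, and $N/\nx^2$ is the space of linear forms $l$ with $l\,f_\chi\in kf$. This space is one-dimensional if $f_\chi$ divides $f$, and zero otherwise. Finally, $f_\chi$ is proportional to $l_1$ or $l_2$ if and only if $\chi(l_1)\chi(l_2)=0$.
\end{proof}

\section{Derived equivalences under change of rings}\label{sec/main}

\subsection{Recovering the quadratic form}

\begin{thm}\label{thm/forms}
Let $f$ and $g$ be primitive quadratic forms over a commutative ring $S$.
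\begin{enumerate}
\item\label{thm/forms1} If $f=u\,\phi(g)$ for some $u\in S^\times$ and $\phi\in\SL_2(\Z)$, then $\Lambda_f\sim_S\Lambda_g$.
\item\label{thm/forms2} Assume that $S=k$ is an algebraically closed field and that $f$ and $g$ are separable. If $\Lambda_f\sim_k\Lambda_g$, then $f=u\,\phi(g)$ for some $u\in k^\times$ and $\phi\in\GL_2(\Z)$.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim follows from Corollary~\ref{cor/orbit}.

For the second, we transfer the grading of $\Lambda_f$ to $\Lambda_g$ by Proposition~\ref{prp/transfer}. The grading of $\Lambda_f$ is connected by Lemma~\ref{lem/gradings}, and hence so is the transferred one. By the same lemma, the latter is equivalent to $\phi\circ\deg$ for some $\phi\in\GL(L)$.

So there is an isomorphism $\HH^*(\Lambda_f)\cong\HH^*(\Lambda_g)$ of graded algebras which maps $\partial_\chi$ to $\partial_{\chi\circ\phi}$, where both symbols refer to the standard gradings. Proposition~\ref{prp/rank} implies that
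\[
f(\chi)=0\quad\Leftrightarrow\quad g(\chi\circ\phi)=0\quad\Leftrightarrow\quad\phi(g)(\chi)=0 .
\]
Two separable forms with the same zeros are proportional.
\end{proof}

\subsection{Applications}
We will use that $\SL_2(\Z)\to\SL_2(\Z/n\Z)$ is surjective for any $n>0$. The next statement implies Theorem~\ref{thm/A}.

\begin{cor}\label{cor/main}
Let $m$ be an odd prime. For an integer $r$ prime to $m$ set
\[
f_r=x(rx+my)\in\Z[x,y].
\]
Assume that $r$ and $r'$ are non-zero squares modulo $m$ with $r'\not\equiv\pm r^{\pm1}\pmod m$. Then a non-zero commutative ring $S$ satisfies
\[
\Lambda_{f_r}\otimes S\ \sim_S\ \Lambda_{f_{r'}}\otimes S
\]
if and only if it has positive characteristic.
\end{cor}

\begin{proof}
Assume that $S$ has characteristic $n>0$. There is an integer $u$ with $r'\equiv u^2r\pmod m$. By the Chinese remainder theorem we may choose $u$ prime to $n$. Write $r'=u^2r+mc$. Over $\Z/n\Z$ the substitution
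\[
x\longmapsto ux,\qquad y\longmapsto u^{-1}(y+cx)
\]
has determinant one and maps $f_r$ to $f_{r'}$. It lifts to $\SL_2(\Z)$, so Theorem~\ref{thm/forms}~\eqref{thm/forms1} yields the derived equivalence over $S$.

Assume now that $S$ has characteristic zero and that the algebras are derived equivalent over $S$. Since $S\otimes\Q\neq0$, there is a morphism from $S$ to an algebraically closed field of characteristic zero. By~\eqref{eq/base-change} and Theorem~\ref{thm/forms}~\eqref{thm/forms2}, some $\phi\in\GL(L)$ maps $f_r$ to a multiple of $f_{r'}$.

The linear factors of these forms are primitive vectors of $L$. So $\phi$ maps the pair $x,\ rx+my$ to the pair $x,\ r'x+my$, up to order and signs. In $L/mL$ the second vector of the first pair is $r$ times the first, and similarly for $r'$. It follows that $r'\equiv\pm r^{\pm1}\pmod m$, which is a contradiction.
\end{proof}

Each set $\{\pm r^{\pm1}\}$ has at most four elements. Hence there are at least $(m-1)/8$ squares modulo $m$ which pairwise satisfy the assumption, and Theorem~\ref{thm/A} follows with any prime $m>8h$. A small example is given by the forms
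\[
x(x+7y)\qquad\text{and}\qquad x(2x+7y).
\]

\begin{cor}\label{cor/more}
The following statements hold.
\begin{enumerate}
\item The algebras $\Lambda_{x^2+y^2}$ and $\Lambda_{x^2-y^2}$ are derived equivalent over an algebraically closed field $k$ if and only if its characteristic is $2$ or a prime $p\equiv1\pmod4$.
\item The $\Z$-algebras $\Lambda_{x(x+2^jy)}$ with $j\geq1$ are mutually derived equivalent over any field of positive characteristic. No two of them are derived equivalent over a field of characteristic zero.
\item For any prime $p$, the $\Z_p$-algebras $\Lambda_{x(y+cx)}$ with $c\in\Z_p$ are mutually derived equivalent over $\Z/p^n\Z$ for any $n>0$. They form uncountably many derived equivalence classes over $\Z_p$, and also over $\overline{\Q}_p$.
\end{enumerate}
\end{cor}

\begin{proof}
A product of two independent linear forms over $\F_p$ can be written as $u\,\phi(xy)$ with $u\in\F_p^\times$ and $\phi\in\SL_2(\Z)$. So all such forms yield derived equivalent algebras over any field of characteristic $p$.
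\begin{enumerate}
\item In characteristic $2$ the two forms coincide, and for $p\equiv1\pmod4$ the observation above applies. In the remaining cases both forms are separable. Any form $\phi(x^2-y^2)$ with $\phi\in\GL_2(\Z)$ splits over the prime field, whereas $x^2+y^2$ does not. So Theorem~\ref{thm/forms}~\eqref{thm/forms2} excludes a derived equivalence.
\item In characteristic $2$ the forms coincide, and in odd characteristic the observation above applies. Primitive integral forms which are proportional in characteristic zero agree up to sign. So a derived equivalence in characteristic zero would imply equality of the discriminants $4^j$.
\item Modulo $p^n$ the parameter $c$ is an integer, and the form lies in the $\SL_2(\Z)$-orbit of $xy$. If the algebras for $c$ and $c'$ are derived equivalent over $\overline{\Q}_p$, then $y+c'x$ is proportional to $\phi(x)$ or $\phi(y+cx)$ for some $\phi\in\GL_2(\Z)$. So each class contains only countably many parameters. The claim over $\Z_p$ follows from~\eqref{eq/base-change}.\qedhere
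\end{enumerate}
\end{proof}

\begin{rmk}\label{rmk/separable}
Let $\Lambda$ and $\Lambda'$ be $\Z_p$-algebras which are derived equivalent modulo $p^n$. By \cite[Theorem~A and Section~3]{Gn}, the corresponding tilting complex lifts to a tilting complex of $\Lambda'$ whose endomorphism algebra $\Lambda''$ is $\Z_p$-free and satisfies $\Lambda''/p^n\Lambda''\cong\Lambda/p^n\Lambda$.

If $\Lambda\otimes\Q_p$ is separable and $n$ is sufficiently large in terms of $\Lambda$, a theorem of Higman \cite{Hi} gives $\Lambda''\cong\Lambda$, and thus $\Lambda\sim_{\Z_p}\Lambda'$. In our examples the algebras $\Lambda''$ approximate $\Lambda$ arbitrarily well, but none of them is isomorphic to it.
\end{rmk}

\section{Silting complexes under change of characteristic}\label{sec/silting}

\begin{setup}\label{setup/ribbon}
In this section we work with the following data over $\Z$.
\begin{itemize}
\item Let $G=\OO\oplus\OO(1)$ on $\PP^1$, and let $H=\End(G)$ be the Kronecker algebra.
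\item Let $Z\subseteq\PP^1\times\PP^1$ be defined by the square of the ideal of the diagonal. Its projections $\pi_1,\pi_2\colon Z\to\PP^1$ are finite and flat. They define an exact functor
\[
\Phi(F)=\pi_{2*}\big(\pi_1^*F\otimes\OO_Z(1,1)\big).
\]
\item We consider the $H$-bimodule $M=\Hom(G,\Phi G)$ and set
\[
\Gamma=\begin{pmatrix}H&M\\0&H\end{pmatrix},
\]
with diagonal idempotents $\varepsilon_1$ and $\varepsilon_2$.
\end{itemize}
\end{setup}

\begin{lem}\label{lem/ribbon}
Let $k$ be a field and $i,j,s\in\Z$.
\begin{enumerate}
\item If $i+j\geq1$, then $\Ho^1(Z,\OO(i,j))=0$. The group $\Ho^0(Z,\OO(i,j))$ is free of rank $2(i+j)$, and both groups commute with base change to $k$.
\item It holds that $\Ho^1(Z_k,\OO(s,-s))=0$ if and only if $s\neq0$ in $k$.
\end{enumerate}
\end{lem}

\begin{proof}
The conormal sheaf of the diagonal is $\Omega\cong\OO(-2)$. So there is an exact sequence
\[
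0\longrightarrow\Omega(i+j)\longrightarrow\OO_Z(i,j)\longrightarrow\OO_{\PP^1}(i+j)\longrightarrow0,
\]
which implies the first claim.

Let $z_1$ and $z_2$ be the affine coordinates of the two factors. On $Z$ the transition function of $\OO(s,-s)$ is
\[
(z_1/z_2)^s=1+s\,(z_1-z_2)/z_2 .
\]
So the connecting map $\Ho^0(\OO)\to\Ho^1(\Omega)$ sends $1$ to $\pm s$ times the generator $dz/z$. Its cokernel is $\Ho^1(Z_k,\OO(s,-s))$.
\end{proof}

By the projection formula,
\begin{equation}\label{eq/projection}
\Ext^n\big(\OO(j),\Phi\,\OO(i)\big)\cong\Ho^n\big(Z,\OO(i+1,1-j)\big).
\end{equation}
Hence $\Ext^n(G,\Phi G)=0$ for $n>0$, and $M$ is free of rank $16$ and commutes with base change. So $\Gamma$ is free of rank $24$. It is smooth for the same reason as $\Lambda_f$.

\begin{notation}
Let $k$ be a field. Set $G_0=\OO$. For $i\geq1$ let $G_i$ be the two-term resolution $\OO^{i-1}\to\OO(1)^i$ of $\OO(i)$ on $\PP^1_k$. For $r=1,2$ we obtain two-term complexes
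\[
P_r(i)=\Hom(G,G_i)\otimes_{H}\varepsilon_r\Gamma
\]
of projective modules over $\Gamma\otimes k$. Their \emph{$g$-vectors}, that is, their classes in $K_0(\per(\Gamma\otimes k))=\Z^4$, do not depend on $k$. For $s\geq1$ set
\[
T_s=P_1(s-1)\oplus P_1(s)\oplus P_2(s)\oplus P_2(s+1),
\]
and let $C_s\subseteq\Z^4$ be the set of $g$-vectors of these four summands.
\end{notation}

\begin{thm}\label{thm/silting}
For any field $k$ and any integer $s\geq1$ the following conditions are equivalent.
\begin{enumerate}
\item\label{s1} The integer $s$ is non-zero in $k$.
\item\label{s2} The complex $T_s$ is a tilting complex of $\Gamma\otimes k$.
\item\label{s3} There is a two-term silting complex of $\Gamma\otimes k$ whose indecomposable summands have the set of $g$-vectors $C_s$.
\end{enumerate}
\end{thm}

\begin{proof}
As in~\eqref{eq/corners}, it holds that $\Hom^\bullet(P_1(j),P_2(i))=0$ and
\begin{align*}
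\Hom^\bullet(P_r(j),P_r(i))&\cong\Hom^\bullet(G_j,G_i),\\
\Hom^\bullet(P_2(j),P_1(i))&\cong\Hom^\bullet(G_j,\Phi G_i).
\end{align*}
The functor $\Phi$ is exact, and there are no higher extensions from $G$ to $G$ or to $\Phi G$. So these two complexes compute $\Ext^*(\OO(j),\OO(i))$ and $\Ext^*(\OO(j),\Phi\,\OO(i))$, respectively. In particular, each $P_r(i)$ is indecomposable and presilting.

Each sum $\OO(i)\oplus\OO(i+1)$ is a tilting bundle on $\PP^1_k$. Therefore $T_s$ generates $\per(\Gamma\otimes k)$, and its only possible self-extensions in non-zero degrees are the groups
\[
\Ho^1\big(Z_k,\OO(i+1,1-j)\big)\qquad\text{with }i\in\{s-1,s\},\ j\in\{s,s+1\}
\]
from~\eqref{eq/projection}. Three of these vanish by Lemma~\ref{lem/ribbon}. The fourth is $\Ho^1(Z_k,\OO(s,-s))$. So $T_s$ is tilting if $s\neq0$ in $k$, and it is not even presilting otherwise. This shows that \eqref{s1} and \eqref{s2} are equivalent. Clearly, \eqref{s2} implies \eqref{s3}.

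Finally, assume~\eqref{s3}. A two-term presilting complex is determined by its $g$-vector \cite[Theorem~5.5]{AIR}. We apply this to each summand after extending scalars to $\bar k$. It follows that $T_s\otimes_k\bar k$ is presilting, and thus $s\neq0$ in $k$.
\end{proof}

The characteristic of $k$ is therefore the least integer $s\geq1$ for which condition~\eqref{s3} fails, and it is zero if there is no such integer. This proves Theorem~\ref{thm/B}. In particular, for \emph{every} prime $p$ the algebra $\Gamma\otimes\Q_p$ has a two-term tilting complex, namely $T_p$, which is not induced by any two-term silting complex of $\Gamma\otimes\Z_p$.

\end{document}
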